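\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\PHHZ}{\mathcal{PHHZ}}
\newcommand{\dgh}{d_{\mathit{GH}}}
\newcommand{\dil}{d_{\mathit{IL}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Stability of persistent double homology]
{A direct proof of stability for persistent double homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bahri, Limonchenko, Panov, Song and Stanley that the bigraded persistent double homology of a finite pseudo-metric space is stable in the Gromov--Hausdorff distance. The interleaving is the pullback of cochains along nearest-point maps, and the interleaving identities follow from the prism formula.
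\end{abstract}

\maketitle

\section{Introduction}

A finite pseudo-metric space $X$ determines an increasing family of Vietoris--Rips complexes $R(X,t)$, $t\ge0$. Their homology is the persistent homology of~$X$, which changes little when $X$ is perturbed in the Gromov--Hausdorff distance, see~\cite{CSO}.

Toric topology assigns to a simplicial complex $K$ the moment-angle complex~$\mathcal Z_K$, whose homology collects the reduced homology of all full subcomplexes of~$K$. Inclusions between these subcomplexes define a differential on $H_*(\mathcal Z_K)$, and its homology is the double homology $\HH_*(\mathcal Z_K)$ of~\cite{LPSS}. Taking $K=R(X,t)$ gives a bigraded persistence module $\PHHZ(X)$. The main theorem of Bahri, Limonchenko, Panov, Song and Stanley~\cite{BLPSS} bounds the interleaving distance between two such modules:
\[
  \dil\bigl(\PHHZ(X),\PHHZ(Y)\bigr)\le 2\dgh(X,Y).
\]

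The proof in~\cite[Section~4]{BLPSS}, the only one known to us, is a reduction to bijections. Points of $X$ and $Y$ are doubled until an optimal correspondence becomes bijective, and a spectral sequence shows that doubling preserves double homology. The bijective case is treated by introducing a modified Gromov--Hausdorff distance and applying the classical stability theorem to every subset of~$X$. The obstacle to a direct argument is that pushing homology classes forward along a map $X\to Y$ need not commute with the differential (see Example~\ref{ex_push}).

Our observation is that this obstacle disappears when the map is reversed. An element of $H_*(\mathcal Z_{R(X,t)})$ is an alternating function on tuples of points of~$X$. Such a function can be pulled back along any map $g\colon Y\to X$ that moves points by a small distance, whether or not $g$ is injective or surjective. Pullback is a chain map, and pullback along a map close to the identity is chain homotopic to the structure map of the filtration. The theorem follows at once. Doubling, the spectral sequence, correspondences, the modified distance and the classical stability theorem are not needed. The one topological fact we use is that contiguous simplicial maps agree in homology.

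The tools themselves are classical. Proposition~\ref{prop_can} is a form of the contiguity argument of Chazal, de Silva and Oudot~\cite[Section~3]{CSO}. The homotopy in Proposition~\ref{prop_prism} is the prism operator~\cite[proof of Theorem~2.10]{Hat}, used as in the proof that a refinement of covers induces a well-defined map in \v Cech cohomology~\cite[no.~21]{Ser}. Dey and Plaut~\cite[Section~6]{DP} also use a prism to prove stability, for a different homology theory. Double homology is viewed as the cohomology of a functor on the poset of subsets in~\cite{BLPSS,CCC,VR}. When $g$ is an inclusion, our pullback is the restriction to a full subcomplex from~\cite[Proposition~4.8]{LPSS}.

In Section~\ref{sec_prelim} we fix notation and compare the Vietoris--Rips homology of nearby subsets. In Section~\ref{sec_double} we recall the definition of $\PHHZ(X)$ and write it in terms of alternating cochains. In Section~\ref{sec_stab} we construct the pullback and prove stability for the modules (Theorem~\ref{thm_main}) and for their barcodes (Corollary~\ref{cor_bar}).

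\section{Preliminaries}\label{sec_prelim}

\subsection{Persistence modules and barcodes}
Throughout, homology has coefficients in a principal ideal domain~$\kk$. A \emph{persistence module} $\mathcal M$ is a functor $t\mapsto M_t$ from the poset $\mathbb R_{\ge0}$ to $\kk$-modules. We call the homomorphisms $M_s\to M_t$, $s\le t$, its \emph{structure maps}. If $\kk$ is a field and every $M_t$ has finite dimension, then $\mathcal M$ is a direct sum of interval modules~\cite[Theorem~1.1]{CB}, and the intervals that occur form the \emph{barcode} of~$\mathcal M$.

\subsection{The Vietoris--Rips filtration and canonical maps}\label{subsec_can}
Let $(Z,d)$ be a pseudo-metric space. For a finite subset $I\subset Z$ and $t\ge0$, the \emph{Vietoris--Rips complex} $R(I,t)$ consists of the subsets of $I$ in which all distances are at most~$t$. We fix an integer $p$ and write
\[
  F_t(I)=\widetilde H_p\bigl(R(I,t)\bigr).
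\]
As usual, $F_t(\varnothing)$ is $\kk$ for $p=-1$ and zero otherwise.

\begin{definition}
Let $0\le s\le t$. A map $u\colon I\to J$ between subsets of $Z$ is \emph{$(s,t)$-admissible} if $d(x,ux)\le (t-s)/2$ for all $x\in I$.
\end{definition}

Inclusions are always admissible. By the triangle inequality, a composite of an $(s,t)$-admissible map and a $(t,t')$-admissible map, in either order, is $(s,t')$-admissible.

\begin{proposition}\label{prop_can}
An $(s,t)$-admissible map $u\colon I\to J$ of finite subsets is a simplicial map $R(I,s)\to R(J,t)$. The induced homomorphism $F_s(I)\to F_t(J)$ is independent of~$u$.
\end{proposition}

\begin{proof}
Let $u,v\colon I\to J$ be $(s,t)$-admissible, possibly equal, and let $\sigma\in R(I,s)$. For $x,x'\in\sigma$ we have $d(ux,vx')\le d(x,x')+(t-s)\le t$. Hence $u(\sigma)\cup v(\sigma)\in R(J,t)$. So $u$ and $v$ are simplicial and contiguous, and the straight-line homotopy between them shows that they agree in homology.
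\end{proof}

We call these homomorphisms $F_s(I)\to F_t(J)$ \emph{canonical}. A composite of canonical maps is canonical, so \emph{every diagram of canonical maps commutes}. We may therefore omit them from the notation, as one omits restriction maps in \v Cech theory. A formula \emph{in $F_t(J)$} is read by replacing each term with its canonical image in~$F_t(J)$.

\section{Bigraded persistence and alternating cochains}\label{sec_double}

\subsection{Persistent double homology}
Let $X$ be a nonempty finite pseudo-metric space, and choose a total order on it. The bigraded homology of the moment-angle complex of $R(X,t)$ is given by the Hochster decomposition~\cite[Section~4.5]{BP}:
\begin{equation}\label{eq_hochster}
  H_{-i,2j}(\mathcal Z_{R(X,t)})=\bigoplus_{I\subset X,\ |I|=j}F_t(I),
  \qquad p=j-i-1.
\end{equation}
For $s\le t$, the inclusion $R(X,s)\subset R(X,t)$ acts on the summands by the maps $F_s(I)\to F_t(I)$ induced by inclusion, see~\cite[Section~4]{LPSS}. Double homology is defined in terms of this decomposition.

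\begin{definition}[\cite{LPSS,BLPSS}]
The differential $\partial'$ on~\eqref{eq_hochster} has components $F_t(I)\to F_t(I\cup\{x\})$, $x\notin I$, equal to the map induced by inclusion multiplied by
\[
  (-1)^{p+1}(-1)^{\#\{x'\in I\colon x'<x\}}.
\]
Its homology in bidegree $(-i,2j)$ is the \emph{double homology} $\HH_{-i,2j}(\mathcal Z_{R(X,t)})$. As $t$ varies, these modules form a persistence module $\PHHZ_{-i,2j}(X)$. The \emph{persistent double homology} $\PHHZ(X)$ is their direct sum over all bidegrees. Over a field, its bigraded barcode is denoted by $\mathbb{BB}(X)$.
\end{definition}

\subsection{Alternating cochains}
The differential $\partial'$ preserves $p$, which remains fixed. For $j\ge0$, let $C^j(X,t)$ be the module of functions $c$ that assign to each tuple $(x_1,\dots,x_j)\in X^j$ an element
\[
  c(x_1,\dots,x_j)\in F_t(\{x_1,\dots,x_j\})
\]
and are \emph{alternating}: the value changes sign when two entries are interchanged, and is zero when two entries coincide. Put
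\begin{equation}\label{eq_delta}
  (\delta c)(x_1,\dots,x_{j+1})=\sum_{l=1}^{j+1}(-1)^{l-1}
  c(x_1,\dots,\widehat{x_l},\dots,x_{j+1})
\end{equation}
in $F_t(\{x_1,\dots,x_{j+1}\})$, for all tuples, including those with repetitions. The function $\delta c$ is alternating for the usual reason. Interchanging two adjacent entries exchanges the two terms that omit one of them, which carry opposite signs, and negates the other terms. If these entries are equal, the two terms cancel and the others vanish.

Evaluation on increasing tuples identifies $C^j(X,t)$ with the sum~\eqref{eq_hochster}, and $\delta$ with $(-1)^{p+1}\partial'$. Therefore
\begin{equation}\label{eq_cochains}
  \PHHZ_{-i,2j}(X)_t=H^j\bigl(C^*(X,t),\delta\bigr),\qquad p=j-i-1.
\end{equation}
The structure maps are obtained by applying the canonical maps $F_s(I)\to F_t(I)$ to the values of a cochain.

\begin{example}\label{ex_push}
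Let $Y$ consist of three points at mutual distance $1$, let $X$ consist of two of them, and take $p=t=0$. A generator of $F_0(X)\cong\kk$ is a cocycle in $C^2(X,0)$. The same element is not a cocycle in $C^2(Y,0)$, because $F_0(X)\to F_0(Y)$ is injective. So pushing forward along $X\subset Y$ is not a chain map.
\end{example}

\section{Stability}\label{sec_stab}

\subsection{Distance functions}
The \emph{Gromov--Hausdorff distance} $\dgh(X,Y)$ is the infimum of the numbers $r$ for which $X$ and $Y$ embed isometrically in one pseudo-metric space so that each point of either lies within distance $r$ of a point of the other. By pulling back the distance, we may take the ambient space to be $X\sqcup Y$.

An \emph{$\epsilon$-interleaving} of persistence modules $\mathcal M$ and $\mathcal N$ consists of homomorphisms $M_t\to N_{t+\epsilon}$ and $N_t\to M_{t+\epsilon}$, natural in~$t$, whose composites $M_t\to M_{t+2\epsilon}$ and $N_t\to N_{t+2\epsilon}$ are the structure maps. The infimum of such $\epsilon\ge0$ is the \emph{interleaving distance} $\dil(\mathcal M,\mathcal N)$.

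The \emph{bottleneck distance} $W_\infty$ between two barcodes is the infimum of the numbers $\epsilon$ for which there is a partial matching of their intervals that moves endpoints by at most $\epsilon$ and leaves unmatched only intervals of length at most~$2\epsilon$.

\subsection{The pullback operation}
In this subsection all spaces are nonempty finite subsets of one pseudo-metric space $(Z,d)$.

\begin{definition}
The \emph{pullback} along an $(s,t)$-admissible map $g\colon Y\to X$ is the homomorphism $g^*_{s,t}\colon C^j(X,s)\to C^j(Y,t)$ given by
\[
  (g^*_{s,t}c)(y_1,\dots,y_j)=c(gy_1,\dots,gy_j)
  \quad\text{in }F_t(J),\quad J=\{y_1,\dots,y_j\}.
\]
The canonical map $F_s(g(J))\to F_t(J)$ used here exists because any section of $g\colon J\to g(J)$ is $(s,t)$-admissible. The function $g^*_{s,t}c$ is alternating because $c$ is.
\end{definition}

Since canonical maps commute, both $\delta g^*_{s,t}c$ and $g^*_{s,t}\delta c$ send $(y_1,\dots,y_{j+1})$ to
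\[
  \sum_{l=1}^{j+1}(-1)^{l-1}c(gy_1,\dots,\widehat{gy_l},\dots,gy_{j+1})
  \quad\text{in }F_t(\{y_1,\dots,y_{j+1}\}).
\]
Thus $g^*_{s,t}$ is a chain map. For the same reason, if $f\colon W\to Y$ is $(t,t')$-admissible, then
\begin{equation}\label{eq_comp}
  f^*_{t,t'}\circ g^*_{s,t}=(gf)^*_{s,t'},
\end{equation}
as both sides send $c$ to the function $(w_1,\dots,w_j)\mapsto c(gfw_1,\dots,gfw_j)$. The pullbacks $\id^*_{s,t}$ induce the structure maps of~\eqref{eq_cochains}.

\begin{proposition}\label{prop_prism}
If $h\colon X\to X$ is $(s,t)$-admissible, then $h^*_{s,t}$ is chain homotopic to $\id^*_{s,t}$.
\end{proposition}

\begin{proof}
Define $P\colon C^{j+1}(X,s)\to C^j(X,t)$ by its values on increasing tuples: for $I=\{x_1<\dots<x_j\}$, put
\[
  (Pc)(x_1,\dots,x_j)=\sum_{k=1}^j(-1)^{k-1}c(x_1,\dots,x_k,hx_k,\dots,hx_j)
  \quad\text{in }F_t(I).
\]
We set $P=0$ on $C^0(X,s)$. The terms have canonical images in $F_t(I)$, since there is an $(s,t)$-admissible map $I\cup h(I)\to I$: fix the points of $I$, and send each other point to one of its $h$-preimages in~$I$.

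Now let $c\in C^j(X,s)$, and expand $(P\delta c)(x_1,\dots,x_j)$ in $F_t(I)$ by~\eqref{eq_delta}. In the $k$th summand, omitting $x_l$ with $l<k$ gives a term with sign $(-1)^{k+l}$, and omitting $hx_l$ with $l>k$ gives a term with sign $(-1)^{k+l-1}$. These are exactly the terms of $(\delta Pc)(x_1,\dots,x_j)$, with opposite signs. Omitting $x_k$ or $hx_k$ contributes $a_{k-1}-a_k$, where $a_k=c(x_1,\dots,x_k,hx_{k+1},\dots,hx_j)$. Hence
\[
  (P\delta c+\delta Pc)(x_1,\dots,x_j)=a_0-a_j
  =c(hx_1,\dots,hx_j)-c(x_1,\dots,x_j).
\]
An alternating function is determined by its values on increasing tuples, so $P\delta+\delta P=h^*_{s,t}-\id^*_{s,t}$.
\end{proof}

\subsection{Stability for $\PHHZ$}
We can now prove the main theorem of~\cite{BLPSS}.

\begin{theorem}\label{thm_main}
Any two nonempty finite pseudo-metric spaces $X$ and $Y$ satisfy
\[
  \dil\bigl(\PHHZ(X),\PHHZ(Y)\bigr)\le2\dgh(X,Y).
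\]
More precisely, for every $\epsilon>2\dgh(X,Y)$ there is an $\epsilon$-interleaving that preserves the bigrading.
\end{theorem}

\begin{proof}
By the definition of $\dgh$, there are a pseudo-metric on $Z=X\sqcup Y$ extending the given ones and maps $f\colon X\to Y$, $g\colon Y\to X$ that move each point by at most~$\epsilon/2$. For every $p$ and every $t\ge0$ they give chain maps
\[
  g^*_{t,t+\epsilon}\colon C^*(X,t)\to C^*(Y,t+\epsilon),\qquad
  f^*_{t,t+\epsilon}\colon C^*(Y,t)\to C^*(X,t+\epsilon).
\]
These are natural in $t$, by~\eqref{eq_comp} with one of the two maps equal to the identity. By~\eqref{eq_comp} again, their composites are $(gf)^*_{t,t+2\epsilon}$ and $(fg)^*_{t,t+2\epsilon}$, which induce the structure maps in cohomology by Proposition~\ref{prop_prism}. In view of~\eqref{eq_cochains}, we obtain an $\epsilon$-interleaving in each bidegree, and we take the direct sum.
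\end{proof}

The bound for barcodes follows, as in~\cite{BLPSS}, from the isometry theorem~\cite[Theorem~3.4]{Les}. It states that the interleaving distance between two pointwise finite-dimensional persistence modules over a field, indexed by~$\mathbb R$, equals the bottleneck distance between their barcodes.

\begin{corollary}\label{cor_bar}
If $\kk$ is a field, then
\[
  W_\infty\bigl(\mathbb{BB}(X),\mathbb{BB}(Y)\bigr)\le2\dgh(X,Y),
\]
even if only intervals of equal bidegree may be matched.
\end{corollary}

\begin{proof}
Extend the modules and the interleavings of Theorem~\ref{thm_main} by zero to $t<0$, and apply the isometry theorem in each bidegree.
\end{proof}

Invariance under doubling, on which the proof in~\cite{BLPSS} rests, is now a special case of the construction.

\begin{example}
Let $Y=X\sqcup\{x'\}$, where $x'$ is at distance zero from some $x\in X$. The proof of Theorem~\ref{thm_main} applies with $Z=Y$ and $\epsilon=0$, taking $f$ to be the inclusion and $g$ the retraction with $gx'=x$. It shows that $f^*$ and $g^*$ induce mutually inverse isomorphisms between $\PHHZ(Y)$ and $\PHHZ(X)$.
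\end{example}

\end{document}
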